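# A SHORT CONSTRUCTION OF THE TIGHT REGULAR REPRESENTATION OF AN INVERSE SEMIGROUP

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* 20M18, 20M30. *Date:* December 2026.

> Exel showed that every inverse semigroup with zero has a tight representation by partial bijections of its set of ultrafilters. We give a short, self-contained proof. Once the improper filter is admitted, the semigroup acts on its filters by everywhere defined maps, and an idempotent must either fix a given ultrafilter or send it to the improper filter. Both the representation and its tightness can be read off from this. We also deduce Exel's faithfulness theorem for continuous inverse semigroups and his description of the tight characters.

## 1. Introduction

Let $S$ be an inverse semigroup with zero, and let $\Omega$ be the set of ultrafilters for its natural order. The *regular representation* of $S$, introduced by Exel in [E2], is a homomorphism
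$$\lambda:S\to\mathcal I(\Omega)$$
into the semigroup of partial bijections of $\Omega$. The central result of that paper, [E2: 6.16], asserts that $\lambda$ exists and is *tight*, which means roughly that it turns finite covers of idempotents into unions. Our aim is to give a simpler proof of this result. See Theorem (4.3).

The original argument treats $\lambda_s$ as a partial map from the outset, so that inverses, intersections of domains, images of domains and domains of composites all have to be computed. It uses ten preliminary results [E2: 6.3, 6.4, 6.6, 6.8, 6.10–6.15]. It also imports a tightness criterion from [E1], which requires a separate discussion of whether the idempotents admit a finite cover.

The only other route we know in the literature is due to Lenz [Le], as simplified by Lawson, Margolis and Steinberg [LMS]. One proves that the filters form an inverse semigroup whose natural order is reverse inclusion. The ultrafilters are then its primitive elements, and therefore form a groupoid. Next one proves that the sets $V_s$ of ultrafilters containing $s$ are bisections satisfying $V_sV_t=V_{st}$, and that covers give unions. Left translation by $V_s$ recovers $\lambda_s$. These steps may be found in [L2: 2.12, 2.13] and [L3: 2.10, 2.11] for semigroups with meets; see [ACHJL: Section 3] for the groupoid in general.

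Our proof never multiplies two filters. It needs no groupoid, no comparison with the ultrafilters of the semilattice of idempotents, and no criterion for a filter to be maximal. We simply allow a filter to contain zero, which adds one point, namely $S$ itself. Left multiplication then becomes an action by everywhere defined maps, in which an idempotent can only enlarge a filter. From this remark we get the invariance of $\Omega\cup\{S\}$, and the law $\lambda_s\lambda_t=\lambda_{st}$ reduces to associativity. Tightness follows by taking a lower bound of finitely many elements of one ultrafilter.

The individual ingredients have precedents. The formula for the action is Exel's, and it is a special case of the product of filters in [LMS], where the improper filter is the zero element. Lemma (3.4.ii) is essentially [E2: 6.3]. Lemma (3.5) is a direct version of the fact that the primitive elements of an inverse semigroup, together with zero, form an ideal. The use of a common lower bound in proving tightness comes from [E2: 4.3, 6.16], and encoding partial maps by means of a fixed point is folklore. What we contribute is an arrangement of these ideas in which the intermediate theory is no longer needed.

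Two further theorems are called main results in [E2]. They describe the failure of faithfulness [E2: 7.5] and the closure of the set of ultrafilters of a semilattice [E2: 4.5]. We prove both, in full generality, in Theorems (5.2) and (6.1). Only Zorn's Lemma and the basic rules of calculation in an inverse semigroup are assumed.

## 2. Tight representations

From now on $S$ denotes an inverse semigroup with zero, and $E$ its semilattice of idempotents. The natural order on $S$ is given by
$$r\le t\iff r=tr^*r.$$
It has least element $0$, it is compatible with multiplication and with the involution, and $et\le t$ and $te\le t$ for all $e\in E$ and $t\in S$. See [L1: Section 1.4]. The definitions in this section are those of [E2].

**2.1. Definition.** A *representation* of $E$ in a Boolean algebra is a map $\sigma$ from $E$ to that algebra with $\sigma(0)=0$ and $\sigma(ef)=\sigma(e)\wedge\sigma(f)$. For finite, possibly empty, sets $X,Y\subseteq E$, put
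$$E^{X,Y}=\{z\in E:\ xz=z \text{ for all } x\in X,\ \ yz=0\text{ for all } y\in Y\},$$
$$\sigma^{X,Y}=\bigwedge_{x\in X}\sigma(x)\wedge\bigwedge_{y\in Y}\neg\sigma(y).$$
A subset $Z\subseteq E^{X,Y}$ is a *cover* if each nonzero element of $E^{X,Y}$ has nonzero product with some element of $Z$. One calls $\sigma$ *tight* if
$$\sigma^{X,Y}\le\bigvee_{z\in Z}\sigma(z)$$
for all such $X,Y$ and all finite covers $Z$ of $E^{X,Y}$.

The cover can be absorbed into $Y$, so only empty covers matter. Compare [BS: Section 6], where tightness is also recast in terms of a relation between finite sets.

**2.2. Lemma.** *A representation $\sigma$ is tight if and only if $\sigma^{X,Y}=0$ whenever $E^{X,Y}=\{0\}$.*

*Proof.* The condition is necessary because the empty set covers $\{0\}$. Conversely, if $Z$ is a finite cover of $E^{X,Y}$, then $E^{X,Y\cup Z}=\{0\}$, and the equation $\sigma^{X,Y\cup Z}=0$ is the required inequality. $\square$

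**2.3. Definition.** A *Boolean inverse semigroup* is an inverse semigroup with zero whose idempotents form a Boolean algebra under their natural order. A homomorphism from $S$ to such a semigroup is a *tight representation* of $S$ if its restriction to $E$ is a tight representation of $E$.

The example we need is $\mathcal I(\Omega)$. Its idempotents are the identity maps of the subsets of $\Omega$, and we identify them with these subsets.

## 3. Filters

For $A\subseteq S$, write $A^\uparrow=\{u\in S: u\ge a\text{ for some }a\in A\}$.

**3.1. Definition.** Let $\mathcal F$ be the set of all nonempty $\xi\subseteq S$ such that $\xi=\xi^\uparrow$ and any two elements of $\xi$ have a common lower bound in $\xi$. The only member of $\mathcal F$ containing $0$ is $S$. The other members are the *filters*, the maximal filters are the *ultrafilters*, and $\Omega$ denotes the set of ultrafilters. For $s\in S$ and $\xi\in\mathcal F$, put
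$$s\cdot\xi=(s\xi)^\uparrow .$$

Left multiplication preserves the order. Hence $s\cdot\xi\in\mathcal F$, and $(sA^\uparrow)^\uparrow=(sA)^\uparrow$ for every set $A$. So we have an action of $S$ on $\mathcal F$, which preserves inclusions and satisfies
$$s\cdot(t\cdot\xi)=(st)\cdot\xi,\qquad s\cdot S=S=0\cdot\xi. \tag{3.2}$$
Note that $s\cdot\xi=S$ exactly when $0\in s\xi$. Also, if $r\le t$ and $e\in E$, then multiplying on the right by $r^*r$ gives
$$et=t\ \Rightarrow\ er=r,\qquad\quad et=0\ \Rightarrow\ er=0. \tag{3.3}$$

**3.4. Lemma.** *Let $e\in E$ and $\xi\in\mathcal F$. Then*

(i) $\xi\subseteq e\cdot\xi$,

(ii) *$e\cdot\xi=\xi\iff e\xi\subseteq\xi\iff et=t$ for some $t\in\xi$.*

*Proof.* Part (i) holds because $et\le t$, and it gives the first equivalence in (ii). If $e\xi\subseteq\xi$, any element of $e\xi$ will serve as $t$. Conversely, suppose that $et=t\in\xi$. Given $u\in\xi$, take $r\in\xi$ below $t$ and $u$. Then $r=er\le eu$ by (3.3), so $eu\in\xi$. $\square$

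**3.5. Lemma.** *If $s\in S$ and $\xi\in\Omega$, then $s\cdot\xi\in\Omega\cup\{S\}$.*

*Proof.* Let $\eta\in\mathcal F$ contain $s\cdot\xi$. The elements of $s\xi$ lie in $\eta$ and are fixed by $ss^*$, so (3.4) gives
$$\eta=s\cdot(s^*\cdot\eta),\qquad\text{and}\qquad s^*\cdot\eta\ \supseteq\ s^*s\cdot\xi\ \supseteq\ \xi .$$
By maximality $s^*\cdot\eta$ is $\xi$ or $S$. Therefore $\eta$ is $s\cdot\xi$ or $S$. $\square$

## 4. The regular representation

We now restrict the action to ultrafilters, reading the value $S$ as "undefined".

**4.1. Definition.** For $e\in E$, let $\Omega_e=\{\xi\in\Omega: e\xi\subseteq\xi\}$.

By (3.4) and maximality, every ultrafilter $\xi$ satisfies
$$e\cdot\xi=\begin{cases}\xi,&\text{if }\xi\in\Omega_e,\\ S,&\text{otherwise.}\end{cases}\tag{4.2}$$

This is all we need for the main result.

**4.3. Theorem** [E2: 6.16]. *Let $S$ be any inverse semigroup with zero. For each $s\in S$, the formula $\lambda_s(\xi)=(s\xi)^\uparrow$ defines a bijection from $\Omega_{s^*s}$ onto $\Omega_{ss^*}$, and $s\mapsto\lambda_s$ is a tight representation of $S$ in $\mathcal I(\Omega)$.*

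*Proof.* Define $\lambda_s(\xi)=s\cdot\xi$ for those $\xi\in\Omega$ with $s\cdot\xi\ne S$. By (3.5) this is a partial map from $\Omega$ to itself. Since the action fixes $S$, (3.2) says that $\lambda_s\lambda_t=\lambda_{st}$, domains included, and that $\lambda_0$ is empty. By (4.2), $\lambda_e$ is the identity map of $\Omega_e$ for every $e\in E$. The equations
$$\lambda_s=\lambda_s\lambda_{s^*s},\qquad \lambda_{s^*}\lambda_s=\lambda_{s^*s}$$
now show that $\lambda_s$ has domain $\Omega_{s^*s}$ and left inverse $\lambda_{s^*}$. Exchanging $s$ and $s^*$, we see that $\lambda_s$ is a bijection onto $\Omega_{ss^*}$, with inverse $\lambda_{s^*}$.

For tightness we use (2.2). Suppose that $\xi\in\lambda^{X,Y}$, so that $\xi$ lies in $\Omega_x$ for all $x\in X$, and in no $\Omega_y$ with $y\in Y$. Each $x\in X$ fixes some element of $\xi$ by (3.4), and each $y\in Y$ annihilates some element of $\xi$ by (4.2). Take $t\in\xi$ below these finitely many elements. By (3.3),
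$$xt=t\quad(x\in X),\qquad yt=0\quad(y\in Y).$$
Thus $tt^*$ is a nonzero element of $E^{X,Y}$. $\square$

## 5. Faithfulness

Two more notions from [E2] are needed to say which elements $\lambda$ identifies. We shall also use that every nonzero $s\in S$ lies in an ultrafilter, as follows from Zorn's Lemma applied to the filters containing $\{s\}^\uparrow$.

**5.1. Definition.**

(i) For idempotents $e\le f$, call $e$ *dense* in $f$ if $E^{\{f\},\{e\}}=\{0\}$.

(ii) Write $a\equiv b$ if $a^*a=b^*b$ and each nonzero idempotent $f\le a^*a$ lies above a nonzero idempotent $e$ with $ae=be$. Call $S$ *continuous* if $a\equiv b$ forces $a=b$.

The next proof follows the idea of [E2: 7.4], but the one idempotent it produces takes care of density as well as continuity.

**5.2. Theorem** [E2: 7.5]. *If $S$ is continuous, the following conditions on $s,t\in S$ are equivalent:*

(i) *every tight representation of $S$ takes the same value at $s$ and $t$,*

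(ii) $\lambda_s=\lambda_t$,

(iii) *$st^*t=ts^*s$, and $s^*st^*t$ is dense in $s^*s$ and in $t^*t$,*

(iv) *$tt^*s=ss^*t$, and $ss^*tt^*$ is dense in $ss^*$ and in $tt^*$.*

*Proof.* Put $p=s^*s$ and $q=t^*t$.

(i) $\Rightarrow$ (ii): This follows from (4.3).

(ii) $\Rightarrow$ (iii): Let $f\le p$ be a nonzero idempotent, and let $\xi$ be an ultrafilter containing $f$. As $pf=f$, we have $\xi\in\Omega_p$ by (3.4). So $\lambda_s(\xi)=\lambda_t(\xi)$ is a filter containing $sf$ and $tf$, and these two elements have a common lower bound $u\ne0$. The idempotent $e=u^*u$ satisfies
$$0\ne e\le (tf)^*(tf)=fq,\qquad se=u=te .$$
In particular $fpq=fq\neq0$. Thus $pq$ is dense in $p$, and by symmetry in $q$.

The elements $a=sq$ and $b=tp$ satisfy $a^*a=pq=b^*b$. When $f\le pq$, the idempotent just found satisfies $e\le f$ and $ae=se=te=be$. Hence $a\equiv b$, and continuity gives $sq=tp$.

(iii) $\Rightarrow$ (i): Let $\sigma$ be tight. Density and (2.2) give $\sigma(p)\le\sigma(pq)\le\sigma(q)$, and symmetrically $\sigma(q)\le\sigma(p)$. Therefore
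$$\sigma(s)=\sigma(s)\sigma(p)=\sigma(sq)=\sigma(tp)=\sigma(t)\sigma(q)=\sigma(t).$$

(ii) $\Leftrightarrow$ (iv): Since $\lambda_{s^*}=\lambda_s^{-1}$, condition (ii) holds for $s,t$ exactly when it holds for $s^*,t^*$. Condition (iii) for $s^*,t^*$ becomes (iv) on applying the involution to its equation. $\square$

## 6. Characters

Finally, let $E$ be any semilattice with zero, regarded as an inverse semigroup $S=E$. A *character* is a nonzero representation of $E$ in $\{0,1\}$, or equivalently the indicator function of a filter. Let $\widehat E$ be the space of characters, with the topology of pointwise convergence. Let $\widehat E_\infty$ be the set of indicator functions of ultrafilters.

**6.1. Theorem** [E2: 4.5]. *A character is tight if and only if it lies in the closure of $\widehat E_\infty$ in $\widehat E$.*

*Proof.* The sets $U_{X,Y}=\{\phi\in\widehat E:\phi^{X,Y}=1\}$, with $X$ and $Y$ finite, form a basis for the topology. We claim that $U_{X,Y}$ meets $\widehat E_\infty$ exactly when $E^{X,Y}\neq\{0\}$.

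An ultrafilter containing a nonzero element of $E^{X,Y}$ contains $X$ and misses $Y$, which proves one direction. For the other, note that in a semilattice (3.4.ii) says that $\Omega_e=\{\xi\in\Omega:e\in\xi\}$. So an ultrafilter containing $X$ and missing $Y$ belongs to $\lambda^{X,Y}$, and $E^{X,Y}\ne\{0\}$ by (4.3) and (2.2).

Consequently $\phi$ lies in the closure of $\widehat E_\infty$ if and only if $\phi^{X,Y}=0$ whenever $E^{X,Y}=\{0\}$. By (2.2), this is tightness. $\square$

## References

Statement numbers refer to the arXiv versions, where these are listed.

[ACHJL] B. Armstrong, L. O. Clark, A. an Huef, M. Jones and Y.-F. Lin, "Filtering germs: Groupoids associated to inverse semigroups", arXiv:2010.16113.

[BS] T. Bice and C. Starling, "Locally compact Stone duality", arXiv:1609.09708.

[E1] R. Exel, "Inverse semigroups and combinatorial C\*-algebras", *Bull. Braz. Math. Soc.* **39** (2008), 191–313; arXiv:math/0703182.

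[E2] R. Exel, "Tight representations of semilattices and inverse semigroups", *Semigroup Forum* **79** (2009), 159–182; arXiv:math/0703401.

[L1] M. V. Lawson, "Inverse semigroups: the theory of partial symmetries", World Scientific, 1998.

[L2] M. V. Lawson, "A non-commutative generalization of Stone duality", *J. Aust. Math. Soc.* **88** (2010), 385–404; arXiv:0911.2863.

[L3] M. V. Lawson, "Non-commutative Stone duality: inverse semigroups, topological groupoids and C\*-algebras", *Internat. J. Algebra Comput.* **22** (2012); arXiv:1104.1054.

[LMS] M. V. Lawson, S. W. Margolis and B. Steinberg, "The étale groupoid of an inverse semigroup as a groupoid of filters", *J. Aust. Math. Soc.* **94** (2013), 234–256; arXiv:1106.5198.

[Le] D. H. Lenz, "On an order-based construction of a topological groupoid from an inverse semigroup", *Proc. Edinb. Math. Soc.* **51** (2008), 387–406.
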